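\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{A short existence proof for an evolution equation\\ in a cell motility model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The membrane of a crawling cell can be modeled by a plane curve whose normal velocity solves a non-linear and non-local equation. Mizuhara, Berlyand, Rybalko and Zhang proved that, in the subcritical regime, this motion exists for a short time when the initial curve is Lipschitz. We give a short and elementary proof of their theorem. An implicit time discretization reduces the problem to ordinary differential equations, and Kruzhkov's two-point maximum principle bounds the curvature of the approximations by $Ct^{-1/2}$. No existence or regularity theorem for parabolic equations is used, and smooth initial data need not be treated first. The solution has bounded, and not only square integrable, curvature at every positive time.
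\end{abstract}

\section{Introduction}

\subsection{Sharp interface model of cell motility}
Ziebert, Swaminathan and Aranson \cite{ZSA} described a cell crawling on a substrate by a phase field coupled to a vector field. For a simplified version of their system, Berlyand, Potomkin and Rybalko \cite{BPR} formally computed the limit of vanishing interface width. In this limit the boundary of the cell is a closed curve $\Gamma(t)\subset\R^2$ that moves by the law
\begin{equation}\label{law}
V=\kappa+\Phi(V)-\frac1{|\Gamma(t)|}\int_{\Gamma(t)}\bigl(\kappa+\Phi(V)\bigr)\,ds .
\end{equation}
Here $V$ is the inward normal velocity, $\kappa$ is the curvature, $|\Gamma(t)|$ is the length, and $\Phi$ is a given bounded function. We work in the \emph{subcritical} regime $\|\Phi'\|_{L^\infty}<1$.

\subsection{Biological background}
In \eqref{law} the curvature represents surface tension, $\Phi(V)$ represents protrusion driven by actin, and the integral keeps the area of the cell fixed. Observed cell outlines may have corners. This is the reason given in \cite{MBRZ} for allowing initial curves that are merely Lipschitz.

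\subsection{Overview of earlier work and of the proof}
For $\Phi\equiv0$, equation \eqref{law} is the area preserving curvature flow studied by Gage \cite{Gage}. For local laws of motion with smooth non-linearities, Lipschitz initial curves were treated by Angenent \cite{Ang}. Short time existence for \eqref{law} is the main theorem of Mizuhara, Berlyand, Rybalko and Zhang \cite{MBRZ}. Mizuhara and P.~Zhang \cite{MZ} later proved uniqueness for smoother data, quoting existence from \cite{MBRZ}. We know of no other existence proof.

The argument of \cite{MBRZ} has two stages. The first treats $H^2$ data by a fourth order regularization, linear parabolic theory and a weighted interpolation inequality. The second passes to Lipschitz data. It needs an $H^2$ bound that is independent of the initial $H^2$ norm, and obtains it from the De Giorgi--Nash type H\"older estimate of \cite{LSU}, a partition of unity and a further interpolation inequality.

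Our proof has one stage and rests on two observations. First, if \eqref{law} is discretized implicitly in time (Rothe's method \cite{Rothe}) and is \emph{not} solved for $V$, then both $\Phi(V)$ and the non-local term are bounded terms of lower order. Each time step is then an easily solved ordinary differential equation. Second, the slope $v$ of the curve satisfies a discrete version of $v_t=Av_{\sigma\sigma}+O(1+v_\sigma^2)$, where $A$ is only known to lie between two positive constants. In one space dimension this suffices to bound $v_\sigma$, by comparing $v(x)-v(y)$ with an explicit concave function of $|x-y|$. That comparison replaces all of the regularity theory listed above.

The two-point comparison is due to Kruzhkov \cite{Kru}; see also Andrews and Clutterbuck \cite{AC}. We prove the time-discrete form that we need, using the logarithmic barrier customary for quadratic gradient terms \cite[Chapter 14]{GT}. From \cite{MBRZ} we keep the description of the curves as graphs, the removal of the non-local term by differentiation in space, and the maximum principle for the height and the slope. Lemma \ref{lem:V} below is a variant of their Lemma 1, with a shorter proof.

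Besides calculus and standard compactness arguments, we use only the fixed point theorems of Banach and Schauder, the theorem of turning tangents, and the two basic facts about Sobolev spaces stated in \eqref{sobolev}. Section \ref{sec:ex} contains the whole proof. Section \ref{sec:non} is independent of it and concerns the meaning of the hypothesis on the initial curve.

\section{Existence of solutions for Lipschitz initial curves}\label{sec:ex}

Let $I=\R/\mathbb Z$. We identify functions on $I$ with periodic functions on $\R$, write $\|\cdot\|_p$ for the $L^p$ norm, and set $(x,y)^\perp=(-y,x)$. A closed curve is \emph{of class $W^{1,\infty}$} if it is locally the graph of a Lipschitz function. In other words, it has a Lipschitz parametrization $\Gamma_0\colon I\to\R^2$ which is non-degenerate in the following sense:
\begin{equation}\label{nondeg}
\text{near each point of $I$, }\ \Gamma_0'\cdot e\ge1\ \text{ a.e., for some constant vector $e$.}
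\end{equation}

\begin{theorem}\label{thm}
Let $\Phi\in L^\infty(\R)$ be Lipschitz with $J:=\|\Phi'\|_\infty<1$, and let $\Gamma_0$ be a closed non self-intersecting curve of class $W^{1,\infty}$. Then there are $T>0$ and non self-intersecting closed curves $\Gamma(t)\in H^2$, $0<t\le T$, which solve \eqref{law} with $\Gamma(0)=\Gamma_0$.

More precisely, these curves have a parametrization
\[
\Gamma\in C(I\times[0,T])\cap C((0,T];H^2(I))\cap C^1((0,T];L^2(I))
\]
such that $\Gamma(\cdot,0)$ is a reparametrization of $\Gamma_0$. For every $t\in(0,T]$, equation \eqref{law} and the bounds
\[
C^{-1}\le|\Gamma_\sigma|\le C,\qquad |\kappa|+|V|\le Ct^{-1/2}
\]
hold for a.e.\ $\sigma\in I$.
\end{theorem}

\begin{remark}\label{rem}
The first assertion is Theorem 1 of \cite{MBRZ}. There, non-degeneracy enters at the start of the proof, where $\Gamma_0$ is written as a normal graph $\tilde\Gamma_0+u_0\nu$ over a smooth curve of curvature $\kappa_0$, with $u_0\in W^{1,\infty}$ and $|u_0\kappa_0|<1$. The theorem is restated in that form in \cite[Theorem 2]{MZ}. Every such graph satisfies \eqref{nondeg}, with $e$ a multiple of a tangent vector of $\tilde\Gamma_0$. No smallness of the Lipschitz constant is assumed.
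\end{remark}

\noindent\emph{Proof of Theorem \ref{thm}.} Step 1 reduces \eqref{law} to a scalar equation, and Step 2 solves its time discretization. Step 3 gives estimates independent of the time step. Step 4 passes to the limit. Constants $C$ depend only on $\|\Phi\|_\infty$, $J$, $\Gamma_0$ and the choices made in Step 1.

\medskip
\noindent\textbf{Step 1.} \emph{Reduction to a scalar equation.}

Orient $\Gamma_0$ counterclockwise. We use the standard device of writing it as a graph along a smooth transversal field. If $\Gamma_0$ is already given as in Remark \ref{rem}, the next lemma is not needed.

\begin{lemma}\label{lem:graph}
There are smooth maps $\gamma,e\colon I\to\R^2$, a number $\delta>0$ and a Lipschitz function $u_0$ with $\|u_0\|_\infty<\delta$ such that, with $n:=e^\perp$, the curve $\gamma+u_0n$ is an orientation preserving reparametrization of $\Gamma_0$, and
\begin{equation}\label{q}
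q(\sigma,u):=(\gamma'+un')\cdot e\ge1\qquad\text{for }\sigma\in I,\ |u|\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{nondeg} and a partition of unity there is a smooth, nowhere vanishing $e$ with $\Gamma_0'\cdot e\ge3$ a.e. Fix $\delta,r>0$ so small that $\delta|n'\cdot e|\le1$ and
\[
\Gamma_0'(s)\cdot e(\sigma)\ge2,\qquad|\Gamma_0(s)-\Gamma_0(\sigma)|\,|e'(\sigma)|\le\tfrac12
\]
for all $\sigma$ and a.e.\ $s$ with $|s-\sigma|\le r$. Let $\gamma$ be the mollification of $\Gamma_0$ at a small scale $\ve<r$. Then $\gamma'\cdot e\ge2$, which gives \eqref{q}.

In the strip $|s-\sigma|\le r$, the Lipschitz function $F(s,\sigma)=(\Gamma_0(s)-\gamma(\sigma))\cdot e(\sigma)$ satisfies $F_s\ge2$, $F_\sigma\le-1$ and $F(\sigma,\sigma)=O(\ve)$. Its zero set there is therefore the graph of an increasing bi-Lipschitz function $s(\sigma)=\sigma+O(\ve)$, with $s(\sigma+1)=s(\sigma)+1$. The vector $\Gamma_0(s(\sigma))-\gamma(\sigma)$ is orthogonal to $e(\sigma)$, so it equals $u_0(\sigma)n(\sigma)$ with $u_0$ Lipschitz. Finally, $\|u_0\|_\infty=O(\ve)$ is less than $\delta$ for small $\ve$.
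\end{proof}

We seek $\Gamma(\sigma,t)=\gamma(\sigma)+u(\sigma,t)n(\sigma)$ with $|u|\le\delta$. Put $S=|\Gamma_\sigma|$, so that $ds=S\,d\sigma$ and the inward normal is $\Gamma_\sigma^\perp/S$. Since $n\cdot\Gamma_\sigma^\perp=e\cdot\Gamma_\sigma=q$, we have
\begin{equation}\label{Vk}
V=m\,u_t,\qquad\kappa=a\,u_{\sigma\sigma}+b,
\end{equation}
where
\[
m=\frac qS,\qquad a=\frac q{S^3},\qquad b=\frac{(\gamma''+un''+2u_\sigma n')\cdot\Gamma_\sigma^\perp}{S^3}.
\]
A counterclockwise non self-intersecting curve has $\int\kappa\,ds=2\pi$, by the theorem of turning tangents. For such curves \eqref{law} reads
\begin{equation}\label{eq}
V=\kappa+\Phi(V)-\lambda,\qquad
\lambda=\frac{2\pi+\int_I\Phi(V)S\,d\sigma}{\int_IS\,d\sigma}.
\end{equation}

Let $M=\|u_0'\|_\infty$. The coefficients $S,m,a,b$ are smooth functions of $(\sigma,u,p)$, $p=u_\sigma$, near the compact set
\[
K=I\times[-\delta,\delta]\times[-M-1,M+1],
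\]
and $S,m,a$ are positive there. Take a smooth cutoff $0\le\chi\le1$ which equals $1$ on $K$ and is supported near $K$, and replace each coefficient $g$ by $\chi g+1-\chi$. From now on, \emph{$S,m,a,b$ are smooth on $I\times\R^2$ and constant outside a compact set, and $S,m,a$ lie between two positive constants.} In particular, for arbitrary $u$ and $V$,
\begin{equation}\label{bdd}
|\Phi(V)-\lambda|\le C .
\end{equation}
We solve the modified problem \eqref{Vk}--\eqref{eq} for $0<t\le1$ and remove the cutoff at the end.

\medskip
\noindent\textbf{Step 2.} \emph{Implicit time discretization.}

Let $h=1/N$ and $t_k=kh$. Let $\Phi_h$ and $u^0$ be the mollifications of $\Phi$ and $u_0$ at scale $h$. Mollification increases neither sup norms nor Lipschitz constants, so \eqref{bdd} holds for $\Phi_h$ as well. For $k=1,\dots,N$ we look for $u^k$ such that
\begin{equation}\label{scheme}
V^k=\kappa^k+\Phi_h(V^k)-\lambda^k,\qquad
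V^k:=m\,\frac{u^k-u^{k-1}}h,\qquad\kappa^k:=a\,u^k_{\sigma\sigma}+b .
\end{equation}
The coefficients are evaluated at $(\sigma,u^k,u^k_\sigma)$, and $\lambda^k$ is given by the formula in \eqref{eq} with $\Phi_h(V^k)$ in place of $\Phi(V)$.

\begin{lemma}\label{lem:scheme}
There are $u^1,\dots,u^N\in C^3(I)$ which solve \eqref{scheme} and satisfy $\|u^k\|_\infty\le\|u_0\|_\infty+Ct_k$. Their derivatives $v^k=u^k_\sigma$ satisfy
\begin{equation}\label{veq}
\frac{v^k-v^{k-1}}h=A^kv^k_{\sigma\sigma}+f^k,\qquad
C_0^{-1}\le A^k\le C_0,\qquad|f^k|\le C_0\bigl(1+(v^k_\sigma)^2\bigr),
\end{equation}
with $C_0\ge1$ independent of $h$ and $k$.
\end{lemma}

\begin{proof}
Let $\alpha>0$ and $g$ be continuous on $I$. A periodic solution of $u-\alpha u_{\sigma\sigma}=g$ satisfies $\|u\|_\infty\le\|g\|_\infty$, as one sees at its extrema. So the homogeneous equation has no non-trivial periodic solution, and this linear ODE has exactly one periodic solution for each $g$.

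Suppose $u^{k-1}$ is known. Given $w\in C^1(I)$, compute $S,m,a,b,V^k,\lambda^k$ with $w$ in place of $u^k$. None of them involves $w_{\sigma\sigma}$. Let $\mathcal Tw$ be the periodic solution $u$ of
\[
u-\frac{ha}m\,u_{\sigma\sigma}=u^{k-1}+\frac hm\bigl(b+\Phi_h(V^k)-\lambda^k\bigr).
\]
By \eqref{bdd}, $\|\mathcal Tw\|_\infty\le\|u^{k-1}\|_\infty+Ch$. The equation then bounds $\mathcal Tw$ in $C^2(I)$ independently of $w$, so the range of $\mathcal T$ is precompact in $C^1(I)$. If $w_j\to w$ in $C^1(I)$, every limit point of $\mathcal Tw_j$ solves the equation that defines $\mathcal Tw$. Hence $\mathcal T$ is continuous. By Schauder's theorem, a continuous map of a Banach space into a compact subset of itself has a fixed point. This fixed point $u^k\in C^2(I)$ solves \eqref{scheme} and obeys the stated bound. Solving \eqref{scheme} for $u^k_{\sigma\sigma}$ shows that $u^k\in C^3(I)$.

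Differentiating \eqref{scheme} in $\sigma$ removes $\lambda^k$ and gives
\[
\bigl(1-\Phi_h'(V^k)\bigr)\Bigl(m\,\frac{v^k-v^{k-1}}h+\frac{Dm}m\,V^k\Bigr)
=a\,v^k_{\sigma\sigma}+(Da)\,v^k_\sigma+Db,
\]
where $Dg=g_\sigma+g_uv^k+g_pv^k_\sigma$. The derivatives of the coefficients have compact support, so $Dm$, $Da$ and $Db$ are bounded by $C(1+|v^k_\sigma|)$. The same bound holds for $V^k$, by \eqref{bdd} and \eqref{scheme}. Since $1-J\le1-\Phi_h'\le1+J$, we obtain \eqref{veq} with $A^k=a/\bigl(m(1-\Phi_h'(V^k))\bigr)$.
\end{proof}

\noindent\textbf{Step 3.} \emph{Estimates independent of the time step.}

This step uses only \eqref{veq} and the bound $\|v^0\|_\infty\le M$.

\begin{lemma}\label{lem:est}
For $1\le j,k\le N$,
\begin{gather}
\|v^k\|_\infty\le M+C_0t_k,\label{e1}\\
\|v^k_\sigma\|_\infty\le Ct_k^{-1/2},\label{e2}\\
\sum_{i=j+1}^Nh\Bigl(\|v^i_{\sigma\sigma}\|_2^2+\Bigl\|\frac{v^i-v^{i-1}}h\Bigr\|_2^2\Bigr)\le\frac C{t_j}.\label{e3}
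\end{gather}
\end{lemma}

\begin{proof}
At a maximum point of $v^k$ we have $v^k_\sigma=0$ and $v^k_{\sigma\sigma}\le0$, so $v^k\le v^{k-1}+C_0h$ there. Minimum points are treated alike, and \eqref{e1} follows. In particular $|v^k|\le R:=M+C_0$ for $0\le k\le N$.

To prove \eqref{e2}, define for $d\ge0$ and $k\ge1$
\[
\omega_k(d)=\mu\log\Bigl(1+\frac{Bd}{\mu\sqrt{t_k}}\Bigr),\qquad
\mu=\frac1{C_0(C_0+1)},\qquad B=\sqrt{2R}\,\exp(2R/\mu).
\]
Then
\begin{equation}\label{omega}
\omega_k'=Bt_k^{-1/2}\exp(-\omega_k/\mu),\qquad\omega_k''=-(\omega_k')^2/\mu .
\end{equation}
We claim that
\begin{equation}\label{claim}
v^k(x)-v^k(y)\le\omega_k(|x-y|)\qquad\text{for all }x,y\in\R,\ 1\le k\le N .
\end{equation}
Letting $y\to x$ then gives \eqref{e2} with $C=B$.

Suppose that $k$ is the first index for which \eqref{claim} fails. Since $v^k$ is periodic and $\omega_k(d)\to\infty$ as $d\to\infty$, the function $v^k(x)-v^k(y)-\omega_k(|x-y|)$ attains a positive maximum at some $(x,y)$. Clearly $d:=|x-y|>0$. Put $\xi=\omega_k'(d)$. Since $\omega_k(d)<v^k(x)-v^k(y)\le2R$, formula \eqref{omega} and the choice of $B$ give
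\begin{equation}\label{steep}
\xi^2>2R/t_k .
\end{equation}
The first and second derivative tests in $x$ and in $y$ give
\[
|v^k_\sigma(x)|=|v^k_\sigma(y)|=\xi,\qquad
v^k_{\sigma\sigma}(x)\le-\xi^2/\mu,\qquad v^k_{\sigma\sigma}(y)\ge\xi^2/\mu .
\]
Subtract \eqref{veq} at $y$ from \eqref{veq} at $x$. Using the choice of $\mu$, then \eqref{steep} and $C_0\le R/t_k$, we find
\begin{align*}
X&:=\bigl[v^k(x)-v^k(y)\bigr]-\bigl[v^{k-1}(x)-v^{k-1}(y)\bigr]\\
&\le h\Bigl(-\frac{2\xi^2}{C_0\mu}+2C_0(1+\xi^2)\Bigr)=2h(C_0-\xi^2)<-\frac{2R}k .
\end{align*}
For $k=1$ this is impossible, because the first bracket is positive and the second is at most $2R$. For $k\ge2$, inequality \eqref{claim} holds at the index $k-1$, so
\[
X>\omega_k(d)-\omega_{k-1}(d)\ge-\frac\mu2\log\frac k{k-1}\ge-\frac\mu k .
\]
This is again a contradiction, since $\mu<1\le R$. Thus \eqref{e2} is proved.

It follows that $|f^i|\le C/t_i$. Multiply \eqref{veq} at the index $i$ by $-2hv^i_{\sigma\sigma}$, integrate by parts on the left, and use Young's inequality:
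\[
\|v^i_\sigma\|_2^2-\|v^{i-1}_\sigma\|_2^2+\frac h{C_0}\|v^i_{\sigma\sigma}\|_2^2
\le C_0h\|f^i\|_2^2\le\frac{Ch}{t_i^2}.
\]
Sum over $i>j$, using $\|v^j_\sigma\|_2^2\le C/t_j$ and $\sum_{i>j}h/t_i^2\le1/t_j$. This bounds the first part of the sum in \eqref{e3}. The bound for the second part then follows from \eqref{veq}.
\end{proof}

\noindent\textbf{Step 4.} \emph{Passing to the limit $h\to0$.}

We first check that \eqref{eq} determines $V$ continuously.

\begin{lemma}\label{lem:V}
Let $\kappa\in L^2(I)$, and let $S\in C(I)$ lie between the two positive constants of Step 1. Then \eqref{eq} has a unique solution $V\in L^2(I)$. If $\tilde V$ is the solution for data $\tilde\kappa,\tilde S,\tilde\Phi$, where $\tilde S$ and $\tilde\Phi$ obey the same bounds as $S$ and $\Phi$, then
\[
\|V-\tilde V\|_2\le C\bigl(\|\kappa-\tilde\kappa\|_2+\|S-\tilde S\|_\infty+\|\Phi-\tilde\Phi\|_\infty\bigr).
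\]
\end{lemma}

\begin{proof}
Equation \eqref{eq} says that $V=G(V):=\kappa-2\pi/\!\int_IS\,d\sigma+P\Phi(V)$, where $P$ is the orthogonal projection of $L^2(I,S\,d\sigma)$ onto the functions of mean zero. So $G$ is a contraction of this space with constant $J$, and it has a unique fixed point. In the norm of this space, $(1-J)\|V-\tilde V\|\le\|G(\tilde V)-\tilde G(\tilde V)\|$. Since $\Phi$ and $\tilde\Phi$ are bounded, the right hand side has the stated bound.
\end{proof}

For $w\in H^2(I)$, compute $\kappa,S,m$ from $w$, solve \eqref{eq} for $V$, and set $\mathcal F(w)=V/m$. Define $\mathcal F_h$ in the same way with $\Phi_h$. Since $H^2(I)\subset C^1(I)$, Lemma \ref{lem:V} shows that $\mathcal F\colon H^2(I)\to L^2(I)$ is continuous, and that
\begin{equation}\label{cont}
w_h\to w\ \text{in }H^2(I)\quad\Longrightarrow\quad\mathcal F_h(w_h)\to\mathcal F(w)\ \text{in }L^2(I).
\end{equation}
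Problem \eqref{Vk}--\eqref{eq} is the equation $u_t=\mathcal F(u)$.

Let $U_h$ be the function that is piecewise affine in $t$ with $U_h(t_k)=u^k$. Let $\bar U_h(t)=u^k$ for $t_{k-1}<t\le t_k$. Then \eqref{scheme} says that $\partial_tU_h=\mathcal F_h(\bar U_h)$. By \eqref{bdd}, \eqref{e1} and \eqref{e2},
\begin{equation}\label{dom}
|\partial_\sigma U_h|\le R,\qquad|\partial_tU_h|\le Ct^{-1/2}.
\end{equation}
Thus the $U_h$ are equicontinuous on $I\times[0,1]$, and $|U_h-\bar U_h|\le C\sqrt h$. By the Arzel\`a--Ascoli theorem, along a subsequence both $U_h$ and $\bar U_h$ converge uniformly to a continuous function $u$ with $u(\cdot,0)=u_0$. By Lemmas \ref{lem:scheme} and \ref{lem:est}, for every $t\in(0,1]$,
\begin{equation}\label{lim}
\|u(t)\|_\infty\le\|u_0\|_\infty+Ct,\qquad
\|u_\sigma(t)\|_\infty\le M+C_0t,\qquad
\|u_{\sigma\sigma}(t)\|_\infty\le Ct^{-1/2}.
\end{equation}

Fix $\tau\in(0,1)$. By \eqref{e3}, for $h<\tau/2$ the functions $\bar U_h$ are bounded in $L^2(\tau,1;H^3)$ and the functions $\partial_tU_h$ are bounded in $L^2(\tau,1;H^1)$. So $u$ and $u_t$ belong to these spaces. We now use two standard facts, both of which follow on $I$ from Fourier series:
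\begin{equation}\label{sobolev}
L^2(\tau,1;H^3)\cap H^1(\tau,1;H^1)\subset C([\tau,1];H^2),\qquad
\|w\|_{H^2}\le C\|w\|_2^{1/3}\|w\|_{H^3}^{2/3}.
\end{equation}
The first gives $u\in C((0,1];H^2)$. The second gives $\bar U_h\to u$ in $L^2(\tau,1;H^2)$ for every $\tau$. Along a further subsequence, therefore, $\bar U_h(t)\to u(t)$ in $H^2$ for a.e.\ $t\in(0,1)$. By \eqref{cont}, $\partial_tU_h(t)\to\mathcal F(u(t))$ in $L^2(I)$ for a.e.\ $t$. Dominated convergence, with the majorant from \eqref{dom}, yields
\[
u(t)=u_0+\int_0^t\mathcal F(u(t'))\,dt' .
\]
The integrand is continuous on $(0,1]$ with values in $L^2(I)$. Hence $u\in C^1((0,1];L^2)$, and \eqref{Vk}--\eqref{eq} hold for every $t\in(0,1]$.

It remains to return to curves. By \eqref{lim} there is $T>0$ such that $(\sigma,u,u_\sigma)\in K$ for $t\le T$. For these times the cutoff has no effect, so $V$ and $\kappa$ are the normal velocity and the curvature of $\Gamma=\gamma+un$. The bounds in the theorem follow from \eqref{q}, \eqref{bdd} and \eqref{lim}.

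Since $\Gamma_\sigma\cdot e\ge1$ and $|\Gamma_\sigma|\le C$, there is $r_1>0$ such that $\Gamma_\sigma(s,t)\cdot e(\sigma)\ge\frac12$ for $|s-\sigma|\le r_1$. So $\Gamma(\cdot,t)$ is injective on every parameter interval of length $r_1$. Parameters at distance at least $r_1$ in $I$ have images a fixed positive distance apart at $t=0$. After decreasing $T$, the same holds for $t\le T$ by uniform continuity. Thus $\Gamma(t)$ does not intersect itself. For small $T$ it also winds once counterclockwise around a fixed point inside $\Gamma_0$. Therefore $\int_{\Gamma(t)}\kappa\,ds=2\pi$, and \eqref{eq} is \eqref{law}. This proves Theorem \ref{thm}.\qed

\section{Non-existence for degenerate Lipschitz parametrizations}\label{sec:non}

One might try to read ``$\Gamma_0\in W^{1,\infty}$'' as allowing every injective Lipschitz map, without \eqref{nondeg}. With that reading Theorem \ref{thm} fails already for $\Phi\equiv0$, a case in which its solutions are classical for $t>0$ by parabolic regularity. The area preserving flow can create self-intersections \cite{Gage,MS}, and this can be made to happen arbitrarily early.

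\begin{proposition}
Let $\Phi\equiv0$. There is a Jordan curve of finite length which is not the initial curve of any family $\Gamma\in C(I\times[0,T])$, $T>0$, of Jordan curves of bounded length solving \eqref{law} classically for $t>0$.
\end{proposition}

\begin{proof}
For $0<\ve<1/8$ let $H_\ve=[-1,1]^2\cup([-\ve,\ve]\times[0,3])$, a keyhole in the square $Q=[-3,3]^2$. Choose maps $\phi_k(z)=z_k+2^{-k}z$ so that the squares $\phi_k(Q)$ are disjoint, lie in a fixed rectangle, and meet its boundary exactly along their top sides. Remove the sets $\phi_k(H_{\ve_k})$ from the open rectangle, with $\ve_k$ to be chosen. The resulting domain $\Omega(0)$ is bounded by a Jordan curve of finite length.

Suppose that a solution exists, and let $\Omega(t)$ be the interior of $\Gamma(t)$. Then $V=\kappa-\lambda$ with $\lambda=2\pi/|\Gamma(t)|$. For all large $k$ we have $1/k<\lambda<k$ on $(0,T]$, and $1/k<T$. We use two kinds of barriers.

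(a) A point at distance greater than $\rho_0$ from $\Gamma(0)$ is not reached by $\Gamma(t)$ for a time depending only on $\rho_0$ and $k$. Indeed, $\Gamma(t)$ cannot touch for a first time the circle about this point whose radius solves $\dot\rho=-1/\rho-k$, $\rho(0)=\rho_0$.

(b) Let $E\subset\Omega(0)$ be a smooth compact convex set, with boundary curvature $\kappa_E$ and inward normal $\nu_E$. Let $E(t)$ be bounded by the points $x+t(\kappa_E-\frac1{2k})\nu_E$, $x\in\partial E$. For a time depending only on $k$ and the shape of $E$, we have $V_{E(t)}>\kappa_{E(t)}-1/k$. During this time $E(t)\subset\Omega(t)$. Indeed, a first contact would give $V\ge V_{E(t)}$ and $\kappa\le\kappa_{E(t)}$, contradicting $V<\kappa-1/k$.

Fix a smooth compact convex set $E\subset[0,\frac12]\times[\frac32,\frac52]$ which contains $(\frac14,2)$ in its interior and has a vertical boundary segment centered at $(0,2)$. Let $E^+=E+(2\ve_k,0)$, and let $E^-$ be its reflection in the vertical axis. Let $\Lambda$ be the boundary of $[-2,2]^2$, and let $\Sigma=[-\frac14,\frac14]\times\{2\}$.

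Apply (a) to $\phi_k(0)$ and to the points of $\phi_k(\Lambda\setminus\Sigma)$, and apply (b) to $\phi_k(E^\pm)$. We obtain a small time $\tau_k\in(0,1/k)$, independent of the solution and of all the $\ve_j$, with the following property. The domain $\Omega(\tau_k)$ omits $\phi_k(0)$, but contains $\phi_k(\Lambda\setminus\Sigma)$ and both evolved barriers. The flat side of each barrier has advanced toward the other by $\tau_k/(2k)$. If we choose $\ve_k<\tau_k/(8k)$, the two barriers cover $\phi_k(\Sigma)$. Then $\Omega(\tau_k)$ contains the loop $\phi_k(\Lambda)$ but not the point $\phi_k(0)$ inside it. This is impossible for the interior of a Jordan curve.
\end{proof}

\end{document}
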